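# The rank of divisors on complete multipartite graphs: a formula, a generating function and a complexity dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** D'Adderio and Le Borgne gave a linear-time algorithm, a formula and a generating function for the Baker–Norine rank on complete bipartite graphs. We extend all three results to every complete multipartite graph. We also show that the algorithmic result is best possible among classes defined by one forbidden induced subgraph $H$: either all connected $H$-free graphs are complete multipartite, or computing the rank on them is NP-hard.

## 1. Introduction

Graphs are finite and simple, and are connected whenever ranks are discussed. A *divisor*, or sandpile configuration, on $G=(V,E)$ is a map $D:V\to\mathbb Z$. Its degree is the sum of its values. Firing a vertex sends one chip from it to each neighbour, and borrowing is the inverse move. These moves generate linear equivalence $\sim$.

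The *rank* $r(D)$ is defined as follows [BN]: $r(D)+1$ is the least degree of a divisor $F\ge0$ such that $D-F$ is not equivalent to a nonnegative divisor. We call a minimizing $F$ a *witness*. Write $g=|E|-|V|+1$ and $a^+=\max(a,0)$, and let $\mathbf 1$ be the all-ones divisor.

### Previous results

Computing the rank is NP-hard (Kiss and Tóthmérész [KT]), and the rank is hard to approximate (Bérczi, Hoang and Tóthmérész [BHT]). It can be computed in polynomial time on multigraphs with a fixed number of vertices (Manjunath [Ma]). Linear-time algorithms are known for:

- complete graphs (Cori and Le Borgne [CL]);
- cactus graphs (Phan [Ph]);
- complete bipartite graphs (D'Adderio and Le Borgne [DL]).

The papers [CL] and [DL] also give rank formulas for sorted parking configurations, and generating functions by degree and rank. Aono et al. [A+] refined the formula of [CL] by computing splitting types on complete graphs, which describe $r(D+m\mathbf 1)$ for all $m$ at once.

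Recurrent configurations on complete multipartite graphs with a dominating sink were studied in [D+]. To my knowledge, no rank formula or polynomial-time rank algorithm was known for complete multipartite graphs, even with three parts.

### New results

Let $G=K_{n_1,\dots,n_k}$, with $k\ge2$ nonempty parts $V_1,\dots,V_k$. Put $N=\sum n_i$ and $d_i=N-n_i$. Positions in lists start at $0$, and ties in sorting are broken by a fixed order on $V$.

Let $D$ be any divisor. For $v\in V_i$, let $\bar D(v)\in\{0,\dots,d_i-1\}$ be the residue of $D(v)$ modulo $d_i$. Let $j(v)$ be the position of $v$ when $V_i$ is sorted by $\bar D$. Define
$$Q_i=\sum_{v\in V_i}\Big\lfloor \frac{D(v)}{d_i}\Big\rfloor,\qquad \beta(v)=\bar D(v)+j(v)-Q_i,\qquad T=\sum_iQ_i+\sum_{v\in V}\Big\lfloor\frac{\beta(v)}N\Big\rfloor .$$
Let $s_0\le\dots\le s_{N-1}$ be the residues of the $\beta(v)$ modulo $N$, and let $\ell(v)$ be the position of $v$ in this sorted list. Put
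$$e_\ell=T+1+s_\ell-\ell .$$

**Theorem A.** *For every divisor $D$ on $K_{n_1,\dots,n_k}$ and every $m\in\mathbb Z$,*
$$r(D+m\mathbf 1)+1=\sum_{\ell=0}^{N-1}(e_\ell+m)^+ .$$
*The divisor $v\mapsto e_{\ell(v)}^+$ is a witness for $D$. Given the parts, the rank and this witness can be computed in $O(N)$ arithmetic operations, with a constant independent of $k$.*

The cost model is that of [DL]: integer arithmetic and array access have unit cost.

For the enumeration, fix $k\ge2$ and allow empty parts, subject to $1\le n_1<N$. Choose a sink $v_*\in V_1$. Let $\Gamma$ be the group of permutations that preserve each part and fix $v_*$. Each divisor class contains exactly one parking configuration, so the $\Gamma$-orbits of divisor classes correspond to sorted parking configurations. As in [DL], set
$$\mathcal F_k=\sum_{n_1,\dots,n_k}t_1^{n_1}\cdots t_k^{n_k}\sum_{\text{orbits }[D]}x^{\,g+r(D)-\deg D}\,y^{\,r(D)+1}.$$
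Let $\sigma_m$ be the $m$-th elementary symmetric polynomial in $t_1,\dots,t_k$, and let $\epsilon_m$ be the one in $t_2,\dots,t_k$. With $(q)_n=\prod_{i=1}^n(1-q^i)$, put
$$L(q;\mathbf t)=\sum_{\mathbf n\in\mathbb Z_{\ge0}^k}\frac{(-1)^{|\mathbf n|}q^{\binom{|\mathbf n|+1}2}\,\mathbf t^{\mathbf n}}{(q)_{n_1}\cdots(q)_{n_k}},\qquad A_j(q)=q^{\binom{j+1}2}\frac{L(q;q^j\mathbf t)}{L(q;\mathbf t)} .$$

**Theorem B.** *For every $k\ge2$,*
$$\mathcal F_k=\frac{t_1(1-xy)}{(1-x)(1-y)}\cdot\frac{\displaystyle\sum_{i,j\ge0}\epsilon_{i+j+1}A_i(x)A_j(y)-\sum_{i,j\ge1}\big((1-t_1)\epsilon_{i+j}+t_1\epsilon_i\epsilon_j\big)A_i(x)A_j(y)}{\displaystyle1-\sum_{i,j\ge0}\sigma_{i+j+1}A_i(x)A_j(y)} .$$

The three sums are finite. For $k=2$, put $(t_1,t_2)=(w,h)$ and $P(q)=whA_1(q)$. The formula becomes
$$\frac{(1-xy)\,(wh-P(x)P(y))}{(1-x)(1-y)\,(1-w-h-P(x)-P(y))},$$
which is the generating function of [DL].

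A graph is *$H$-free* if it has no induced copy of $H$. Let $P_n$ be the path on $n$ vertices.

**Theorem C.** *Fix a graph $H$. If $H$ is an induced subgraph of $P_3$ or of $K_2\sqcup K_1$, then every connected $H$-free graph is complete multipartite, so ranks on these graphs can be computed in linear time. For every other $H$, computing the rank on connected $H$-free graphs is NP-hard.*

In particular the problem is NP-hard on cographs. We prove that it is already NP-hard on the join of a clique with a disjoint union of cliques.

The proofs do not use the rank results of [CL], [DL] or [A+].

## 2. Twin vertices

For a total order $\prec$ on $V$, let $\operatorname{in}_\prec(v)$ be the number of neighbours of $v$ that precede it. We use the following result [BN, Theorem 3.3]: $r(D)=-1$ if and only if $D\le\nu$ for some divisor $\nu$ equivalent to $\operatorname{in}_\prec-\mathbf 1$, for some order $\prec$.

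Call $\xi:V\to\mathbb R$ *generic* if its values have distinct fractional parts. For generic $\xi$, put
$$\nu_\xi(v)=\nu_\xi^G(v)=-1+\sum_{u:\,uv\in E}\lceil\xi(v)-\xi(u)\rceil .$$
If $\prec$ orders the vertices by the fractional part of $\xi$, then
$$\lceil\xi(v)-\xi(u)\rceil=\lfloor\xi(v)\rfloor-\lfloor\xi(u)\rfloor+[u\prec v],$$
where $[\cdot]$ is $1$ for a true statement and $0$ otherwise. Hence the $\nu_\xi$ are exactly the divisors equivalent to some $\operatorname{in}_\prec-\mathbf 1$. They have degree $g-1$. Writing $\|F\|_+=\sum_vF(v)^+$, we obtain
$$r(D)+1=\min_{\xi\text{ generic}}\|D-\nu_\xi\|_+ .\tag{1}$$

A *twin set* $S$ is either an independent set whose vertices share an open neighbourhood $U$, or a clique whose vertices share a closed neighbourhood $U$. Its *modulus* is $d=|U|$. For $u,v\in S$, firing $u$ and borrowing at $v$ moves $d$ chips from $u$ to $v$ and changes nothing else.

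Fix a listing $v_0,\dots,v_{n-1}$ of $S$. Following the terminology of [DL], call $D$ *compact* on $S$ if
$$D(v_0)\le\dots\le D(v_{n-1})\le D(v_0)+d .$$
Call a generic $\xi$ *adapted* to the listing if
$$\xi(v_0)<\dots<\xi(v_{n-1})<\xi(v_0)+1 .$$

**Lemma 1.** *If $D$ is compact on $S$, the minimum in (1) is attained by an adapted $\xi$.*

*Proof.* Take a minimizer $\xi$, and put $\Phi(z)=-1+\sum_{w\in U}\lceil z-\xi(w)\rceil$. This function is nondecreasing and satisfies $\Phi(z+1)=\Phi(z)+d$. For $v\in S$ we have $\nu_\xi(v)=\Phi(\xi(v))$.

Suppose that $u,v\in S$ and $\delta\in\{0,1\}$ satisfy
$$\xi(v)-\xi(u)>\delta,\qquad D(v)-D(u)\le\delta d .$$
Replace $(\xi(u),\xi(v))$ by $(\xi(v)-\delta,\ \xi(u)+\delta)$. This preserves the function $z\mapsto\lceil z-\xi(u)\rceil+\lceil z-\xi(v)\rceil$. It therefore preserves $\Phi$, and also $\nu_\xi$ outside $\{u,v\}$.

The old values $(a,b)$ of $\nu_\xi$ at $(u,v)$ satisfy $b\ge a+\delta d$. The new values are $(b-\delta d,\ a+\delta d)$. So the two values of $D-\nu_\xi$ keep their sum, and both new values are at most the old value $D(u)-a$. By convexity of $z\mapsto z^+$, the new $\xi$ is still a minimizer.

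Moves with $\delta=0$ make $\xi$ increasing along the listing. If then $\xi(v_{n-1})>\xi(v_0)+1$, apply the move with $u=v_0$, $v=v_{n-1}$ and $\delta=1$, and sort again. This lowers $\sum_S\xi^2$ by $2(\xi(v_{n-1})-\xi(v_0)-1)$. The set of fractional parts never changes, so this amount is bounded below by a positive constant. The process therefore stops, and it stops at an adapted $\xi$. ∎

The next lemma holds in any graph. The shift it uses appears in [D+], where it is applied to recurrent configurations. The new point is that it preserves the rank.

**Lemma 2.** *Let $D$ be compact on an independent twin set $S$ of $G$. Form $G^+$ by making $S$ a clique, and form $\widetilde D$ by adding $j$ chips at $v_j$ for each $j$. Then*
$$D-\nu^G_\xi=\widetilde D-\nu^{G^+}_\xi\quad\text{for every adapted }\xi,\qquad\text{and}\qquad r_G(D)=r_{G^+}(\widetilde D).$$

*Proof.* For adapted $\xi$ we have $\lceil\xi(v_j)-\xi(v_i)\rceil=[i<j]$, which gives the first identity. In $G^+$ the set $S$ is a twin clique of modulus $d+n$, and $\widetilde D$ is compact on it. By Lemma 1, both ranks can be computed from (1) using only adapted $\xi$. ∎

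**Lemma 3.** *Let $S$ be a twin set of size $n$ and modulus $d\ge1$. On $S$, let $\bar D=D\bmod d$, let $j(v)$ be the position of $v$ when $S$ is sorted by $\bar D$, and let $Q=\sum_{v\in S}\lfloor D(v)/d\rfloor$. There are integers $\kappa(v)$, $v\in S$, with sum $Q$ and the following property. Replacing $D$ by $\bar D+d\kappa$ on $S$ gives an equivalent divisor, which is compact for a listing where $v$ has position*
$$j(v)-Q+n\kappa(v).$$

*Proof.* Write $Q=nc+R$ with $0\le R<n$, and put $\kappa(v)=c+[j(v)<R]$. The new divisor is obtained by moving multiples of $d$ chips within $S$, so it is equivalent to $D$. It is compact for the listing $j=R,\dots,n-1,0,\dots,R-1$. In this listing $v$ has position $j(v)-R+n[j(v)<R]$, as claimed. ∎

## 3. Proof of Theorem A

**The formula.** Apply Lemma 3 to each part $V_i$, which is an independent twin set of modulus $d_i$. This gives $D'\sim D$, compact on every part.

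Next apply Lemma 2 to the parts one after another. Completing one part does not change the neighbourhoods of the others. We reach the complete graph $K_N$ with the divisor
$$\widetilde D(v)=\bar D(v)+d_i\kappa(v)+\big(j(v)-Q_i+n_i\kappa(v)\big)=\beta(v)+N\kappa(v)\qquad(v\in V_i).\tag{2}$$
The residue of $\widetilde D(v)$ modulo $N$ is $s_{\ell(v)}$, and $\sum_v\lfloor\widetilde D(v)/N\rfloor=T$.

In $K_N$, the whole vertex set is a twin clique of modulus $N$. Lemma 3 gives an equivalent compact divisor $D''(v)=s_{\ell(v)}+N\kappa'(v)$, for a listing where $v$ has position $\ell(v)-T+N\kappa'(v)$. If $\xi$ is adapted to this listing, then $\nu_\xi(v)$ is that position minus one. Hence
$$D''(v)-\nu_\xi(v)=e_{\ell(v)} .$$
Lemma 1 now gives $r(D)+1=\sum e_\ell^+$. Adding $m\mathbf 1$ to $D$, $D'$, $\widetilde D$ and $D''$ preserves every equivalence and compactness condition used. This proves the formula for all $m$.

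**The witness.** Put $\xi_0(v)=\lfloor\widetilde D(v)/N\rfloor+\ell(v)/N$. Then
$$\nu^{K_N}_{\xi_0}(v)=N\lfloor\widetilde D(v)/N\rfloor-T+\ell(v)-1=\widetilde D(v)-e_{\ell(v)} .$$
Along the listing of each $V_i$, the values of $\widetilde D$ increase strictly, and the last exceeds the first by at most $d_i+n_i-1<N$. So $\xi_0$ is adapted to the listing of every part. The first identity of Lemma 2 gives
$$D'(v)-\nu^G_{\xi_0}(v)=e_{\ell(v)} .\tag{3}$$
Removing $e_{\ell(v)}^+$ chips from each vertex of $D'$ therefore leaves a divisor that is at most $\nu^G_{\xi_0}$, and so has rank $-1$.

**The running time.** All sorting keys lie in $\{0,\dots,N-1\}$. One counting sort of $V$ by $\bar D$, followed by a pass with one counter per part, gives every $j(v)$. A second counting sort gives every $\ell(v)$. The remaining steps take $O(N)$ operations. ∎

*Example.* On $K_{7,5}$, take the values $(0,0,0,3,3,3,21)$ and $(0,0,0,3,3)$. Then $T=1$, $s=(0,0,1,2,\dots,10)$ and $e=(2,1,\dots,1)$. The rank is $12$, in agreement with [DL, §11].

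## 4. Proof of Theorem B

### 4.1 Encoding the orbits

Call $(T;Y_1,\dots,Y_k)$ *admissible* if
$$T\in\mathbb Z,\qquad Y_i\subseteq\{0,\dots,N-1\},\qquad |Y_i|=n_i,\qquad 0\in Y_1,\qquad N-1\notin Y_1 .$$
Choose the tie-breaking order so that $v_*$ comes first. For a divisor $D$, let $Y_i=\{\beta(v)\bmod N:v\in V_i\}$.

**Lemma 4.** *Every class has a representative with $\beta(v_*)\equiv0\pmod N$. Taking $(T;Y_1,\dots,Y_k)$ for such a representative defines a bijection from $\Gamma$-orbits of classes to admissible tuples.*

*Proof.* We first show that firing any vertex adds $1$ to every $\beta(v)$ modulo $N$. Firing a vertex of $V_i$ lowers $Q_i$ by one and keeps the residues on $V_i$, so the claim holds on that part.

Firing a vertex outside $V_i$ adds one chip to every vertex of $V_i$. Suppose that $b$ of these vertices had residue $d_i-1$. Then $Q_i$ rises by $b$. For these $b$ vertices, $\beta$ changes by
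$$-(d_i-1)-(n_i-b)-b=1-N .$$
For the other vertices it changes by $1+b-b=1$. This proves the claim. The same computation shows that adding $\mathbf 1$ adds $1$ to every $\beta(v)$ modulo $N$.

It follows that representatives with $\beta(v_*)\equiv0$ exist, and that their sets $Y_i$ depend only on the class. So does $T$, because (2) gives
$$\deg D+\sum_i\binom{n_i}2=NT+\sum_\ell s_\ell .\tag{4}$$
The tuple is invariant under $\Gamma$.

The numbers $\bar D(v)+j(v)$, for $v\in V_i$, are distinct and lie in $[0,N-2]$. Hence $|Y_i|=n_i$. Any vertex sorted before $v_*$ in $V_1$ has strictly smaller residue, so its number is at least $2$ below that of $v_*$. Thus no vertex of $V_1$ has $\beta\equiv\beta(v_*)-1$, and the tuple is admissible.

*Injectivity.* Suppose that two such representatives have the same tuple. By (4) they have the same degree. By (2), their chip totals on each part agree modulo $N$. Firing once in $V_i$ and borrowing once in $V_{i'}$ preserves $\beta$ modulo $N$ and transfers a total of $N$ chips from $V_i$ to $V_{i'}$. So we may assume that the totals agree on every part.

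The set $\widetilde D(V_i)$ has residues $Y_i$ and diameter less than $N$. It therefore consists of $n_i$ consecutive elements of $Y_i+N\mathbb Z$, and is determined by its sum. The value $\widetilde D(v_*)$ is the unique multiple of $N$ in $\widetilde D(V_1)$. Hence the two compact divisors $D'$ agree up to $\Gamma$.

*Surjectivity.* Take an admissible tuple. For each nonempty part choose $Q_i$ with $(-Q_i-1)\bmod N\notin Y_i$, taking $Q_1=0$. List $(Y_i+Q_i)\bmod N$ as $z_0<z_1<\cdots$. The numbers $z_j-j$ are nondecreasing and lie in $[0,d_i-1]$. Place them on $V_i$, with value $0$ at $v_*$, and add $d_iQ_i$ chips to one vertex of $V_i$. This realizes the sets $Y_i$ with $\beta(v_*)=0$.

Adding $\mathbf 1$ and then borrowing once keeps $\beta$ modulo $N$, and raises $T$ by one by (4). This operation and its inverse give every value of $T$. ∎

### 4.2 From orbits to walks

We work in $\mathbb Z[[x,y,t_1,\dots,t_k]]$. Put $\omega(c)=y^c$ for $c\ge0$ and $\omega(c)=x^{-c}$ for $c\le0$. Let $\omega[a,b]=\prod_{a\le c\le b}\omega(c)$, an empty product being $1$.

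By (3), $\sum e_\ell=\deg D-g+1$. Together with Theorem A this gives
$$x^{\,g+r(D)-\deg D}\,y^{\,r(D)+1}=\prod_\ell\omega(e_\ell).$$

For an admissible tuple, let $m_p=\#\{i:p\in Y_i\}$. Define a walk by $a_0=T+1$ and $a_{p+1}=a_p+1-m_p$. Then $a_N=a_0$. The $e_\ell$ with $s_\ell=p$ are exactly the integers in $[a_{p+1},a_p]$.

Accordingly, consider walks on $\mathbb Z$ with steps $b\to a$ for $a\le b+1$, where such a step has weight $\sigma_{b-a+1}\,\omega[a,b]$. Let $R(a,b)$ be the total weight of walks from $a$ to $b$, including the empty walk if $a=b$. This is well defined, since such a walk with $n$ steps has $\mathbf t$-degree $n-b+a$.

Admissibility says that the first step uses $t_1$ and the last step does not. Writing $a_0=c+1$, Lemma 4 gives
$$\mathcal F_k=t_1\sum_{c\in\mathbb Z}\omega(c+1)Z_c,\qquad Z_c=\sum_{a\le c+1,\ b\ge c}\epsilon_{c+1-a}\,\omega[a,c]\;R(a,b)\;\epsilon_{b-c}\,\omega[c+1,b].\tag{5}$$

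### 4.3 Factoring the walk series

Let $f_a$ be the weight of walks from $a$ to $a+1$ that visit $a+1$ only at the end. Let $f'_b$ be the weight of walks from $b-1$ to $b$ that visit $b-1$ only at the start. Both series have constant term $1$. Walks rise by only one unit at a time, so cutting at first visits or at last visits gives
$$R(a,b)=f_a\cdots f_{b-1}\,R(b,b)=R(a,a)\,f'_{a+1}\cdots f'_b\qquad(a\le b).$$
Define units $\varphi_a$ and $\psi_b$ by $\varphi_0=\psi_0=1$, $\varphi_a=f_a\varphi_{a+1}$ and $\psi_b=\psi_{b-1}f'_b$. The case $b=a+1$ shows that $R(a,a)/(\varphi_a\psi_a)$ does not depend on $a$. With $\Delta=1/R(0,0)$, we get
$$R(a,b)=\varphi_a\psi_b/\Delta\qquad(a\le b).\tag{6}$$

Split off the first step in $R(b,b+1)$ and the last step in $R(a-1,a)$. By (6),
$$\varphi_b=\sum_{a\le b+1}\sigma_{b-a+1}\,\omega[a,b]\,\varphi_a,\qquad \psi_a=\sum_{b\ge a-1}\sigma_{b-a+1}\,\omega[a,b]\,\psi_b .\tag{7}$$
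Splitting off the first step in $R(c,c)$ and comparing with (7) gives
$$R(c+1,c)=\varphi_{c+1}\psi_c/\Delta-1 .\tag{8}$$

We next show that
$$\omega[-i,0]\,\varphi_{-i}=A_i(x),\qquad \omega[0,j]\,\psi_j=A_j(y)\qquad(i,j\ge0).\tag{9}$$
By (7), the sequence $X_j=\varphi_{-j}$ with $q=x$ and the sequence $X_j=\psi_j$ with $q=y$ both satisfy
$$X_0=1,\qquad X_j=\sum_{m\ge0}\sigma_m\,q^{mj+\binom m2}X_{j+m-1}\quad(j\ge1).$$
These equations have at most one solution, by induction on the $\mathbf t$-degree and then on $j$. It thus suffices to check that $L(q;q^j\mathbf t)$ satisfies the recurrence.

Let $\gamma_n=\sum_{|\mathbf n|=n}\mathbf t^{\mathbf n}/\prod_i(q)_{n_i}$. Euler's identity gives
$$C(z):=\sum_n\gamma_nz^n=\prod_i\prod_{p\ge0}(1-q^pt_iz)^{-1}.$$
Hence $C(qz)=C(z)\prod_i(1-t_iz)$, that is, $q^n\gamma_n=\sum_m(-1)^m\sigma_m\gamma_{n-m}$. For $X_j=L(q;q^j\mathbf t)$, the part of $\mathbf t$-degree $n$ on the right side of the recurrence is
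$$(-1)^nq^{jn+\binom n2}\sum_m(-1)^m\sigma_m\gamma_{n-m}=(-1)^nq^{jn+\binom{n+1}2}\gamma_n .$$
This is the part of degree $n$ on the left side, so (9) holds.

Write $\langle c_{ij}\rangle=\sum_{i,j\ge0}c_{ij}A_i(x)A_j(y)$. A nonempty walk from $0$ to its first return to $0$ has exactly one step $b\to a$ with $a\le0\le b$. The portions before and after that step have total weights $\psi_b$ and $\varphi_a$. By (9),
$$\Delta=1-\langle\sigma_{i+j+1}\rangle .\tag{10}$$

### 4.4 Telescoping

Define
$$\lambda_c=\sum_{a\le c+1}\epsilon_{c+1-a}\,\omega[a,c]\,\varphi_a,\qquad \mu_c=\sum_{b\ge c}\epsilon_{b-c}\,\omega[c+1,b]\,\psi_b,$$
$$S_c=\sum_{a\le c\le b}\epsilon_{b-a+1}\,\omega[a,b]\,\varphi_a\psi_b .$$
By (6) and (8), $Z_c=\lambda_c\mu_c/\Delta-1$. Since $\sigma_m=\epsilon_m+t_1\epsilon_{m-1}$, the equations (7) read
$$\varphi_c=\lambda_c+t_1\omega(c)\lambda_{c-1},\qquad \psi_c=\mu_{c-1}+t_1\omega(c)\mu_c .\tag{11}$$
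Cancelling common terms gives $S_c-S_{c+1}=\psi_c\lambda_c-\varphi_{c+1}\mu_c$. Therefore
$$\begin{aligned}t_1\big(\omega(c)-\omega(c+1)\big)\lambda_c\mu_c&=(\psi_c-\mu_{c-1})\lambda_c-(\varphi_{c+1}-\lambda_{c+1})\mu_c\\&=(S_c-\lambda_c\mu_{c-1})-(S_{c+1}-\lambda_{c+1}\mu_c).\end{aligned}$$
With $J_c=1-t_1\omega(c)+(S_c-\lambda_c\mu_{c-1})/\Delta$, this becomes
$$t_1\big(\omega(c)-\omega(c+1)\big)Z_c=J_c-J_{c+1}.$$

Every nonempty closed walk at $c$ has weight divisible by $\omega(c)$. By (11) and (6), it follows that
$$J_c\equiv1-R(c,c)\equiv0\pmod{\omega(c)}.$$
So $J_c\to0$ as $c\to\pm\infty$.

The ratio $\omega(c+1)/(\omega(c)-\omega(c+1))$ equals $y/(1-y)$ for $c\ge0$, and $-1/(1-x)$ for $c<0$. Both halves of the sum (5) therefore telescope:
$$\mathcal F_k=\Big(\frac y{1-y}+\frac1{1-x}\Big)J_0=\frac{1-xy}{(1-x)(1-y)}\,J_0 .$$

It remains to compute $J_0$. By (9),
$$S_0=\langle\epsilon_{i+j+1}\rangle,\qquad \lambda_{-1}=\sum_i\epsilon_iA_i(x),\qquad \mu_0=\sum_j\epsilon_jA_j(y).$$
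By (11), $\lambda_0\mu_{-1}=(1-t_1\lambda_{-1})(1-t_1\mu_0)$. Substituting these and (10) gives
$$\Delta J_0=t_1\Big(\langle\epsilon_{i+j+1}\rangle-\big\langle(1-t_1)\epsilon_{i+j}+t_1\epsilon_i\epsilon_j\big\rangle+\lambda_{-1}+\mu_0-1\Big).$$
In the second bracket, the terms with $i=0$ or $j=0$ sum to $\lambda_{-1}+\mu_0-1$. Cancelling them proves Theorem B. ∎

## 5. Proof of Theorem C

For a graph $G$ with thresholds $\tau:V\to\mathbb Z_{\ge0}$, define
$$\operatorname{opt}(G,\tau)=\min_\prec\sum_v\big(\tau(v)-\operatorname{in}_\prec(v)\big)^+ .$$
We call the summand the *cost* of $v$. This is the partial incentives problem of Cordasco et al., which Ehard and Rautenbach [ER] proved hard on chordal graphs.

The reductions in [KT] and [BHT] pass from such an ordering problem to the rank by adding one vertex joined by many parallel edges. We use a large clique instead, which keeps us inside the graph classes we need. Write $G\vee K_M$ for the join of $G$ with $K_M$.

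**Lemma 5.** *Let $B=\sum_v\tau(v)$ and $M=2B+|E(G)|+1$. On $G\vee K_M$, let $D$ equal $\tau+M-1$ on $V(G)$ and take the values $-1,0,\dots,M-2$ on $K_M$. Then $r(D)+1=\operatorname{opt}(G,\tau)$.*

*Proof.* List $K_M$ in increasing order of $D$, and then list $G$ optimally. By (1), $r(D)+1\le\operatorname{opt}\le B$.

Conversely, take a minimizer $\xi$ in (1) and put $F=D-\nu_\xi$. Then $\|F\|_+\le B$ and $\deg F=B-|E(G)|$. So every value of $F$ lies in $[-|E(G)|,B]$. It follows that any two values of $\nu_\xi$ on $V(G)$ differ by less than $M$.

Let $w$ and $w'$ minimize and maximize $\xi$ on $V(G)$. Suppose that $\xi(w')-\xi(w)>1$. Then each vertex of $K_M$ contributes at least one more to $\nu_\xi(w')$ than to $\nu_\xi(w)$. Edges of $G$ contribute nonnegatively at $w'$ and nonpositively at $w$. This gives a difference of at least $M$, a contradiction.

So $\xi(w')-\xi(w)<1$. Consequently the edges of $G$ contribute $\operatorname{in}_\prec(v)$ to $\nu_\xi(v)$, where $\prec$ orders $V(G)$ by $\xi$.

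Let $S=\{u\in K_M:\xi(u)<\xi(w)\}$. For $v\in V(G)$, put
$$z_v=\sum_{u\in S}\big(\lceil\xi(v)-\xi(u)\rceil-1\big)\ge0 .$$
For $u\in K_M\setminus S$ we have $\lceil\xi(v)-\xi(u)\rceil\le1$. Hence $F(v)\ge\tau(v)-\operatorname{in}_\prec(v)-z_v$, and
$$\sum_{v\in V(G)}F(v)^+\ge\operatorname{opt}-\sum_vz_v .$$

Now consider $\sum_{u\in S}(\nu_\xi(u)+1)$, using $\lceil z\rceil+\lceil-z\rceil=1$ for $z\notin\mathbb Z$. Edges inside $S$ contribute $\binom{|S|}2$. Edges to $K_M\setminus S$ contribute at most $0$. Edges to $V(G)$ contribute $-\sum z_v$. Since $\sum_{u\in S}(D(u)+1)\ge\binom{|S|}2$, we get $\sum_{u\in S}F(u)\ge\sum z_v$.

Adding the two bounds gives $\|F\|_+\ge\operatorname{opt}$. ∎

**Lemma 6.** *Computing $\operatorname{opt}$, with thresholds written in unary, is NP-hard on each of the following classes:*

*(a) joins of a clique with a disjoint union of cliques;*

*(b) split graphs;*

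*(c) graphs with no independent set of size three.*

*Proof of (a).* Minimizing total weighted tardiness on one machine is strongly NP-hard [La, LRB]. An instance has $n$ jobs with positive integer lengths $p_j$, positive integer weights $w_j$ and integer due dates $\delta_j\ge0$, all in unary. One seeks an order of the jobs minimizing $\sum_j w_j(\text{completion time of }j-\delta_j)^+$.

Put $P=\sum p_j$, $w=\sum w_j$ and $b_j=(P-\delta_j)^+$. Reversing the order of the jobs shows that the optimum is
$$Z=\min\sum_jw_j(b_j-S_j)^+\le Pw,$$
where $S_j$ is the total length of the jobs before $j$.

Let $W=nP^2+1$ and $\Lambda=W(P+2)w$. For job $j$, take a clique $C_j$ with vertices $c_{j,i}$, $0\le i<\Lambda p_j$, and thresholds
$$\tau(c_{j,i})=\max\{\,i,\ b_j+\min(i,Ww_j)\,\}.$$
Join the disjoint union of these cliques to a *clock* clique $u_1,\dots,u_P$, with $\tau(u_t)=\Lambda t+t-1$. We claim that
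$$WZ\le\operatorname{opt}<W(Z+1),$$
so that $\operatorname{opt}$ determines $Z$.

For the upper bound, go through the jobs in an optimal order. For job $j$, list $C_j$ in index order and then the next $p_j$ clock vertices. Every clock vertex costs $0$. The first $Ww_j$ vertices of $C_j$ each cost $(b_j-S_j)^+$. The other vertices of $C_j$ cost at most $b_j+(b_j-1)+\dots+1\le P^2$ in total. So $\operatorname{opt}\le WZ+nP^2<W(Z+1)$.

For the lower bound, take an optimal order of the vertices. Exchanging two twins exchanges their values of $\operatorname{in}_\prec$ and changes no other value. Thresholds are nondecreasing in the index. By convexity, we may therefore assume that each $C_j$, and the clock, appear in index order.

Order the jobs by the appearance of the vertices $c_{j,Ww_j}$, and define $S_j$ from this order. Suppose that more than $S_j$ clock vertices precede $c_{j,Ww_j}$. Then $u_{S_j+1}$ does. This vertex is preceded by $S_j$ clock vertices, by at most $\Lambda S_j$ vertices of jobs before $j$, and by at most $Ww$ other vertices. Its cost is at least $\Lambda-Ww\ge W(Z+1)$, which contradicts the upper bound.

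So each $c_{j,i}$ with $i<Ww_j$ costs at least $(b_j-S_j)^+$. Summing gives $\operatorname{opt}\ge WZ$.

*Proof of (b).* Take an instance $(G,\tau)$ from (a), with $n$ vertices, and put $W=n^2$. Make $V(G)$ a clique with thresholds $W\tau$. For each original edge $uv$, add $W$ new vertices of threshold $1$, adjacent only to $u$ and $v$. The result is a split graph. Call its optimum $\operatorname{opt}^*$.

Order $V(G)$ optimally for $(G,\tau)$, and insert each new vertex between its two neighbours. This gives $\operatorname{opt}^*\le W\operatorname{opt}$.

Conversely, take any order, and let $\prec$ be its restriction to $V(G)$. Let $z_v$ count the new vertices that precede $v$ and belong to an edge $vu$ with $v\prec u$. Each of them costs $1$ and is counted for only one $v$. The vertex $v$ has at most $W\operatorname{in}_\prec(v)+z_v+n-1$ earlier neighbours, where $\operatorname{in}_\prec$ is computed in $G$. The total cost is therefore at least $W\operatorname{opt}-n(n-1)$. Hence $\operatorname{opt}=\lceil\operatorname{opt}^*/W\rceil$.

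*Proof of (c).* Maximum independent set is NP-hard on triangle-free graphs [Po]. So it is NP-hard to decide, given $m$ and a graph $G$ in class (c), whether $G$ has a clique of size $m+1$.

The graph $G\vee K_m$ is also in class (c). Give threshold $m$ to the vertices of $G$, and thresholds $m+1,\dots,2m$ to those of $K_m$. In any order, the vertex in position $i\le m$ costs at least $m-i$. Equality holds only if it lies in $G$ and is adjacent to all earlier vertices. Thus $\operatorname{opt}\ge\binom{m+1}2$, and equality forces a clique of size $m+1$ in $G$.

Conversely, given such a clique, list it first, then $K_m$ by increasing threshold, then the remaining vertices. This order attains equality. ∎

**Proof of Theorem C.** Each class in Lemma 6 is closed under joining with a clique. By Lemma 5, computing the rank is NP-hard on the connected graphs of each class. The three classes are $P_4$-free, $2K_2$-free and $3K_1$-free respectively. This settles $H=P_4$, $H=2K_2$, and every $H$ with three pairwise nonadjacent vertices.

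Subdividing every edge once, with no chips on the new vertices, preserves the rank [HKN, Corollary 22]. Repeating this a bounded number of times makes the girth exceed $|V(H)|$. This settles every $H$ that contains a cycle.

Any remaining $H$ is a forest with no independent set of size three, so it has at most four vertices. The only such forests on four vertices are $P_4$ and $2K_2$. Those on at most three vertices are exactly the induced subgraphs of $P_3$ or of $K_2\sqcup K_1$.

Finally, a connected $P_3$-free graph is complete. In a $(K_2\sqcup K_1)$-free graph, being equal or nonadjacent is an equivalence relation, so the graph is complete multipartite. Theorem A applies in both cases, the one-vertex graph being trivial. ∎
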